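\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\risk}{\mathcal{R}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A short proof of the minimax rate for sparse signal detection\\ under equicorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotekal and Gao determined the nonasymptotic minimax separation rate for detecting an
$s$-sparse mean from $p$ Gaussian observations with common correlation $\gamma$. We give a
short proof of their theorem for all $p$, $s$ and $\gamma$. The three regimes of the rate merge
into a single minimum of two terms. One soft-thresholding statistic attains the first term at
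every sparsity level, the squared norm of the data attains the second, and one second moment
computation gives the lower bound. The most advanced tool used is the one-dimensional
Gaussian Poincar\'e inequality.
\end{abstract}

\section{Introduction}

The limits of sparse signal detection in independent Gaussian noise are well understood
\cite{IS,Baraud,CCT}. The most basic departure from independence is a random effect shared
by all observations,
\begin{equation}\label{eq:model}
X_i=\theta_i+\sqrt{\gamma}\,W+\sqrt{1-\gamma}\,Z_i,\qquad 1\le i\le p,
\end{equation}
where $\gamma\in[0,1]$ is known and $W,Z_1,\dots,Z_p$ are independent $N(0,1)$ variables. Thus $X$ has
law $P_\theta=N(\theta,\Sigma)$ with $\Sigma=(1-\gamma)I+\gamma\one\one^\top$. Given an integer
$1\le s\le p$ and $\varepsilon>0$, we test $\theta=0$ against
\[
\Theta(p,s,\varepsilon):=\{\theta\in\R^p:\|\theta\|\ge\varepsilon,\ \|\theta\|_0\le s\}.
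\]
The minimax risk is
\[
\risk(\varepsilon):=\inf_{\varphi}\Big\{P_0\{\varphi=1\}
 +\sup_{\theta\in\Theta(p,s,\varepsilon)}P_\theta\{\varphi=0\}\Big\},
\]
with $\varphi$ ranging over measurable maps $\R^p\to\{0,1\}$. It is nonincreasing in $\varepsilon$
and at most $1$.

\begin{definition}\label{def:rate}
A quantity $\varepsilon^*=\varepsilon^*(p,s,\gamma)$ is the minimax separation rate if, for each
$\eta\in(0,1)$, there are $c_\eta,C_\eta>0$ depending on $\eta$ alone such that
$\risk(C\varepsilon^*)\le\eta$ for $C>C_\eta$ and $\risk(c\varepsilon^*)\ge1-\eta$ for $0<c<c_\eta$.
The value $\varepsilon^*=0$ means that $\risk(\varepsilon)=0$ for all $\varepsilon>0$.
\end{definition}

\subsection{Related work}

For $\gamma=0$ the rate was found by Collier, Comminges and Tsybakov \cite{CCT}, who sharpened
results of Baraud \cite{Baraud}. Liu, Gao and Samworth \cite{LGS} treated $\gamma>0$ for
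$s\le p^{1/5}$. The complete answer is the main theorem of Kotekal and Gao
\cite[Theorem 3]{KG}: for all $1\le s\le p$ and $\gamma\in[0,1]$,
\begin{equation}\label{eq:KG}
(\varepsilon^*)^2\asymp
\begin{cases}
(1-\gamma)s\log\big(1+\frac{p}{s^2}\big), & s<\sqrt p,\\[3pt]
(1-\gamma)\sqrt p+\Big[\frac{(1-\gamma)p^{3/2}}{p-s}\wedge(1-\gamma+\gamma p)\Big],
 & \sqrt p\le s\le p-\sqrt p,\\[5pt]
(1-\gamma)\sqrt p+\Big[(1-\gamma)p\log\big(1+\frac{p}{(p-s)^2}\big)\wedge(1-\gamma+\gamma p)\Big],
 & p-\sqrt p<s\le p.
\end{cases}
\end{equation}
At $s=p$ the first entry of the minimum is read as $+\infty$. This applies also when $\gamma=1$, in
agreement with \cite[Proposition 1]{KG}.

Their proof splits the alternative according to $\theta-\bar\theta\one$ and $\bar\theta\one$, and finds the
rates of the two resulting problems regime by regime. The upper bounds combine a $\chi^2$ test, a
linear test, and the hard-thresholding test of \cite{CCT} at two different thresholds. The last of
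these is extended to nonsparse means by stochastic ordering, and its analysis rests on three
tail and moment lemmas from \cite{LGS}. The lower bounds take separate computations on either
side of $\sqrt p$, on either side of $p-\sqrt p$, and at $s=p$.

We know of no other proof of \eqref{eq:KG}. Later work studies estimation of $\theta$ in the model
\eqref{eq:model} \cite{KG2}, and testing in the worst case over covariance matrices of bounded
Frobenius norm \cite{WYT}. A recent geometric approach to Gaussian mean shift detection, with
sparse vectors among its examples, appears in \cite{APV}.

\subsection{Main contributions}

We prove \eqref{eq:KG} in the equivalent form
\begin{equation}\label{eq:oneline}
(\varepsilon^*)^2\asymp\psi^2:=
\Big[(1-\gamma)\,s\log\Big(1+\frac{\sqrt p}{s\wedge(p-s)}\Big)\Big]\wedge
\Big[(1-\gamma)\sqrt p+\gamma p\Big],
\end{equation}
with explicit risk bounds (Theorem~\ref{thm:main}). The alternative is never split, and the
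three regimes appear only in the final comparison of \eqref{eq:oneline} with \eqref{eq:KG}.
Three points account for the simplification.
\begin{itemize}
\item \textbf{One statistic for all sparsity levels.} We whiten the data and measure its squared
distance to a cube. Convexity bounds the mean of this statistic and the Poincar\'e inequality
bounds its variance. Both bounds hold for every mean vector and every threshold, so sparse and
dense signals need no separate treatment.
\item \textbf{One use of sparsity.} Whitening rescales $\theta$ and shifts it by a constant vector.
A single deterministic inequality (Lemma~\ref{lem:geometry}) shows that no such shift can bring a
large sparse vector close to the cube.
\item \textbf{One $\chi^2$-divergence.} The overlap of two random supports enters the divergence
in centered form, which is unchanged when both supports are complemented. Keeping the centering
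gives a bound valid for every support size.
\end{itemize}

Several ideas are borrowed. Kotekal and Gao \cite{KG} observed that a thresholding test can work
when the decorrelated mean is not sparse, that the zeros of $\theta$ carry the signal when $s$
is near $p$, and that the lower bound should then pass to the complement of the support. Our
prior and our treatment of $\gamma=1$ are also theirs. The second moment method is that of
\cite{IS,Baraud}, and the hypergeometric comparison it needs goes back to Hoeffding
\cite{Hoeffding}. The use of $\|X\|^2$ under general covariance is well known \cite{LGS,KG}.
Decorrelating before thresholding appears in \cite{HJ}, and soft-thresholding tests appear in
\cite{Fan}. Poincar\'e inequalities are a standard tool for distances from a Gaussian vector to a
convex set \cite{GNP,HSS}.

\subsection{Notation}

We write $a\asymp b$ if each side is at most a universal multiple of the other,
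$a\wedge b=\min(a,b)$, and $a_+=\max(a,0)$. The vector $\one\in\R^p$ has all entries equal to one, $\one_S$
is the indicator vector of $S$, and $\bar\theta$ is the average of the entries of $\theta$. The
Euclidean norm is $\|\cdot\|$, the number of nonzero entries is $\|\cdot\|_0$, and the Frobenius norm is
$\|\cdot\|_F$. With $\Pi:=p^{-1}\one\one^\top$,
\[
\Sigma=\sigma^2(I-\Pi)+\tau^2\Pi,\qquad\text{where}\quad
\sigma^2:=1-\gamma,\quad \tau^2:=\sigma^2+\gamma p .
\]
For $1\le k<p$ put
\[
m_k:=k\wedge(p-k),\qquad L_k:=\log\Big(1+\frac{\sqrt p}{m_k}\Big),\qquad A_k:=\sigma^2kL_k .
\]
Finally, let $A_p:=\infty$ for every $\gamma$, and let $B:=\sigma^2\sqrt p+\gamma p$. Then
$\psi^2=A_s\wedge B$.

\section{Equicorrelated observations}

This section states the bounds and assembles them. The remaining proofs are in
Section~\ref{sec:proofs}.

\subsection{Perfect correlation}\label{sec:perfect}

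Let $\gamma=1$, so that $X=\theta+W\one$. If $s<p$, then $\psi=0$. A nonzero $s$-sparse vector is not
constant, so the test that rejects when $X$ is nonconstant never errs, and $\risk(\varepsilon)=0$ for
all $\varepsilon>0$. If $s=p$, then $\psi^2=B=p$ and $c\one\in\Theta(p,p,c\psi)$. Testing $0$
against $c\one$ amounts to testing $N(0,1)$ against $N(c,1)$. These laws are at total variation
distance at most $c$, so $\risk(c\psi)\ge1-c$. The matching upper bound is a case of
Proposition~\ref{prop:norm} below.

\subsection{Upper bound}

Each term of $\psi^2=A_s\wedge B$ has its own test. The term $B$ is attained by rejecting for large
$\|X\|^2$.

\begin{proposition}[Norm test]\label{prop:norm}
If $1\le s\le p$ and $\gamma\in[0,1]$, then $\risk(C\sqrt B)\le48/C^2$ for all $C>0$.
\end{proposition}

For the term $A_s$, let $s<p$ and $\gamma<1$. We reject for large values of
\begin{equation}\label{eq:T}
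T:=\sum_{i=1}^p(|Y_i|-t)_+^2,\qquad Y:=\Sigma^{-1/2}X,\qquad t:=2\sqrt{L_s}.
\end{equation}
This is the squared distance from $Y$ to the cube $[-t,t]^p$.

\begin{proposition}[Soft-thresholding test]\label{prop:soft}
If $1\le s<p$ and $\gamma\in[0,1)$, then $\risk(C\sqrt{A_s})\le1152/C^2$ for all $C>0$.
\end{proposition}

\subsection{Lower bound}

We place equal values on a uniformly random support of size $k\le s$. Such a signal is undetectable
once its squared norm is small compared with
\[
\rho_k:=A_k\wedge\frac{\tau^2p}{k}.
\]
The two terms control its components orthogonal and parallel to $\one$, respectively. It then suffices to take
$k=s$ or $k=\lceil\sqrt p\,\rceil$.

\begin{proposition}[Lower bound]\label{prop:lower}
If $1\le s\le p$ and $\gamma\in[0,1)$, then $\risk(c\psi)\ge1-2c$ for all $c>0$.
\end{proposition}

\subsection{Synthesis}

It remains to compare two formulas.

\begin{lemma}\label{lem:formula}
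For all $1\le s\le p$ and $\gamma\in[0,1]$, the right side of \eqref{eq:KG} is $\asymp\psi^2$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $1\le s\le p$ and $\gamma\in[0,1]$. If $\gamma=1$ and $s<p$, then $\psi=0$ and
$\risk(\varepsilon)=0$ for all $\varepsilon>0$. Otherwise,
\[
\risk(c\psi)\ge1-2c\qquad\text{and}\qquad\risk(C\psi)\le\frac{1152}{C^2}
\qquad\text{for all }c,C>0 .
\]
Consequently $\psi$ is the minimax separation rate, and \eqref{eq:KG} holds.
\end{theorem}

\begin{proof}
Apart from the degenerate case settled in Section~\ref{sec:perfect}, the upper bound is
Proposition~\ref{prop:norm} when $B\le A_s$ and Proposition~\ref{prop:soft} when $A_s<B$. The
lower bound is Proposition~\ref{prop:lower} for $\gamma<1$ and Section~\ref{sec:perfect} for
$\gamma=1$. So Definition~\ref{def:rate} holds with $c_\eta=\eta/2$ and $C_\eta=34/\sqrt\eta$.
Since $\risk$ is monotone, Lemma~\ref{lem:formula} gives \eqref{eq:KG}.
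\end{proof}

\section{Discussion}

The transitions of \eqref{eq:KG} at $\sqrt p$ and $p-\sqrt p$ are the two solutions of
$s\wedge(p-s)=\sqrt p$. They mirror each other because $\one_S$ and $-\one_{S^c}$ differ by a
constant vector, and the random effect masks constant shifts. Both of our tests are functions of
$X$ alone, whereas the decorrelation step in \cite{KG} draws an auxiliary Gaussian variable. We have
not optimized the constants. The further results of \cite{KG} on grouped random effects, unknown
sparsity and rank-one correlation patterns are separate theorems and are not treated here.

\section{Proofs}\label{sec:proofs}

\subsection{Three lemmas for the upper bound}

The first lemma is Chebyshev's inequality, in a form that serves both tests.

\begin{lemma}\label{lem:chebyshev}
Let $U$ be a statistic, let $\Delta(\theta):=E_\theta U-E_0U$, and let $b>0$ and $K\ge1$. Suppose that
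$\Var_\theta U\le4b(b+\Delta(\theta))$ for all $\theta$, and that $\Delta(\theta)\ge Kb$ on
$\Theta(p,s,\varepsilon)$. Then $\risk(\varepsilon)\le48/K$.
\end{lemma}

\begin{proof}
Reject when $U>E_0U+Kb/2$. The type I error is at most $4b^2/(Kb/2)^2=16/K^2$. Under an
alternative, acceptance forces $E_\theta U-U\ge\Delta/2$. This has probability at most
$16b(b+\Delta)/\Delta^2\le16/K^2+16/K$.
\end{proof}

The second lemma describes one summand of \eqref{eq:T}. It uses the Gaussian Poincar\'e inequality
\cite{Chernoff}, \cite[Theorem 3.20]{BLM}: if $Z\sim N(0,1)$ and $h:\R\to\R$ is continuously
differentiable, then $\Var h(Z)\le E[h'(Z)^2]$. For $t>0$ write
\[
f(u):=(|u|-t)_+^2,\qquad g(u):=Ef(u+Z).
\]

\begin{lemma}\label{lem:scalar}
For all $t>0$ and $u\in\R$,
\[
g(0)\le e^{-t^2/2},\qquad g(u)-g(0)\ge\tfrac12f(u),\qquad\Var f(u+Z)\le4g(u).
\]
\end{lemma}

\begin{proof}
The standard normal density $\phi$ satisfies $\phi(x+t)\le e^{-t^2/2}\phi(x)$ for $x\ge0$. Hence
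$g(0)=2\int_0^\infty x^2\phi(x+t)\,dx\le e^{-t^2/2}$.

The derivative $f'$ is Lipschitz, with $f''(u)=2$ for $|u|>t$ and $f''(u)=0$ for $|u|<t$. Hence
$g''(u)=2P\{|u+Z|>t\}$, which is at least $1$ when $|u|>t$. So the even function $g-f/2$ is
convex, and its minimum is its value $g(0)$ at the origin.

The variance bound is the Poincar\'e inequality, because $(f')^2=4f$.
\end{proof}

The third lemma is the only step in the proofs of Propositions~\ref{prop:norm} and~\ref{prop:soft}
that uses sparsity.

\begin{lemma}\label{lem:geometry}
Let $\|\theta\|_0\le s<p$, and let $\mu\in\R^p$ be such that $\sigma\mu-\theta$ is a multiple of $\one$.
Then
\[
\|\theta\|^2\le3\sigma^2s\Big(4t^2+\frac1{m_s}\sum_{i=1}^pf(\mu_i)\Big).
\]
\end{lemma}

\begin{proof}
Take a set $S$ of size $s$ containing the support of $\theta$. Put $d_i:=(|\mu_i|-t)_+$, and choose
$j\notin S$ with $d_j$ smallest. Since $\theta_j=0$, we have
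$|\theta_i|=\sigma|\mu_i-\mu_j|\le\sigma(2t+d_i+d_j)$. Squaring and summing over $i\in S$ gives
\[
\frac{\|\theta\|^2}{3\sigma^2}\le4st^2+\sum_{i\in S}d_i^2+sd_j^2
\le4st^2+\sum_{i\in S}d_i^2+\frac{s}{p-s}\sum_{i\notin S}d_i^2 .
\]
Both $1$ and $s/(p-s)$ are at most $s/m_s$.
\end{proof}

\subsection{Proofs of the upper bounds}

As $\risk\le1$, we may assume $C^2\ge1$ in Proposition~\ref{prop:norm} and $C^2\ge96$ in
Proposition~\ref{prop:soft}.

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
For $U=\|X\|^2$ we have $\Delta(\theta)=\|\theta\|^2$. The triangle inequality gives
$\|\Sigma\|_F\le\sigma^2\sqrt p+\gamma p=B$, so
\[
\Var_\theta U=2\|\Sigma\|_F^2+4\theta^\top\Sigma\theta\le4B(B+\Delta(\theta)).
\]
Apply Lemma~\ref{lem:chebyshev} with $b=B$ and $K=C^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
Write $m=m_s$, $L=L_s$ and $b=2mL$, and recall that $t^2=4L$. The inequality
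$\log(1+x)\ge x/(1+x)$ gives
\[
mL\ge\sqrt p\,e^{-L}=\frac{m\sqrt p}{m+\sqrt p}\ge\frac12 .
\]
Thus $b\ge1$, and Lemma~\ref{lem:scalar} gives $E_0T\le pe^{-2L}\le b^2$.

Under $P_\theta$ we have $Y\sim N(\mu,I)$ with
$\mu=\sigma^{-1}\theta+(\tau^{-1}-\sigma^{-1})\bar\theta\one$. Summing the other two bounds of
Lemma~\ref{lem:scalar} over the independent coordinates of $Y$ yields
\[
\Delta(\theta):=E_\theta T-E_0T\ge\frac12\sum_{i=1}^pf(\mu_i)\ge0,\qquad
\Var_\theta T\le4E_\theta T\le4b(b+\Delta(\theta)).
\]
If $\|\theta\|_0\le s$ and $\|\theta\|^2\ge C^2\sigma^2sL$, then Lemma~\ref{lem:geometry} gives
$\sum_if(\mu_i)\ge(C^2/3-16)mL\ge C^2mL/6$. Hence $\Delta(\theta)\ge C^2b/24$, and
Lemma~\ref{lem:chebyshev} applies with $U=T$ and $K=C^2/24$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{lemma}\label{lem:prior}
Let $\gamma<1$, $1\le k\le s$ and $0<\delta\le1$. If $0<\varepsilon^2\le\delta\rho_k$, then
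$\risk(\varepsilon)\ge1-\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $S,S'$ be independent uniform $k$-subsets of $\{1,\dots,p\}$. The vectors
$\theta=\varepsilon k^{-1/2}\one_S$ and $\theta'=\varepsilon k^{-1/2}\one_{S'}$ lie in
$\Theta(p,s,\varepsilon)$. Let $Q$ be the average of $P_\theta$ over $S$, and let
$\chi^2:=E_0(dQ/dP_0-1)^2$. The Cauchy--Schwarz inequality and the Gaussian moment generating
function give, respectively,
\[
\risk(\varepsilon)\ge1-\tfrac12E_0\Big|\frac{dQ}{dP_0}-1\Big|\ge1-\tfrac12\sqrt{\chi^2},
\qquad 1+\chi^2=E\exp(\theta^\top\Sigma^{-1}\theta').
\]
Put $\lambda:=\varepsilon^2/(\sigma^2k)$ and $H:=\langle(I-\Pi)\one_S,(I-\Pi)\one_{S'}\rangle$. Then
\[
\theta^\top\Sigma^{-1}\theta'=\lambda H+\frac{\varepsilon^2k}{\tau^2p}\le\lambda H+\delta .
\]
We claim that $Ee^{\lambda H}\le e^{\delta^2/2}$. This finishes the proof, since then
$\chi^2\le e^{3\delta/2}-1\le4\delta$.

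If $k=p$, then $H=0$ and the claim is clear. Otherwise put $m=m_k$. Because $(I-\Pi)\one=0$,
complementing both sets leaves $H$ unchanged. We may therefore take $S,S'$ to be independent uniform
$m$-subsets, and then $H=|S\cap S'|-m^2/p$. Let $u:=e^\lambda-1$. A fixed set $J$ is contained in $S$
with probability at most $(m/p)^{|J|}$, so
\[
Ee^{\lambda|S\cap S'|}=E\sum_{J\subseteq S\cap S'}u^{|J|}
\le\sum_{j=0}^m\binom mj\Big(\frac{um}{p}\Big)^j=\Big(1+\frac{um}p\Big)^m\le e^{um^2/p}.
\]
Also $\lambda\le\delta L_k$, so $u\le(1+\sqrt p/m)^\delta-1\le\delta\sqrt p/m$ by concavity. Therefore
\[
\log Ee^{\lambda H}\le\frac{m^2}p\big(u-\log(1+u)\big)\le\frac{m^2u^2}{2p}\le\frac{\delta^2}2 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume $c\le1/2$. By Lemma~\ref{lem:prior} with $\delta=4c^2$, it is enough to find $k\le s$
with $\psi^2\le4\rho_k$. If $B\le2\tau^2p/s$, then $k=s$ works.

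Suppose instead that $B>2\tau^2p/s$. Since $B\le\tau^2\sqrt p$, this forces $s>2\sqrt p$. It also
gives $B>2\gamma p$, that is, $B<2\sigma^2\sqrt p$. Take $k=\lceil\sqrt p\,\rceil$, so that
$\sqrt p\le k\le2\sqrt p<s$. Then
\[
A_k\ge\sigma^2k\log\Big(1+\frac{\sqrt p}{k}\Big)\ge\frac{\sigma^2\sqrt p}{2},\qquad
\frac{\tau^2p}{k}\ge\frac{\sigma^2\sqrt p}{2},
\]
and so $4\rho_k\ge2\sigma^2\sqrt p>B\ge\psi^2$.
\end{proof}

\subsection{Comparison of the two formulas}

\begin{proof}[Proof of Lemma~\ref{lem:formula}]
We use $\log(1+x)\asymp x$ for $0<x\le1$, and $\log(1+x)\asymp\log(1+x^2)$ for $x\ge1$.

If $s<\sqrt p$, then $2s\le s^2+1\le p$, so $m_s=s$ and $A_s\le\sigma^2\sqrt p\le B$. Hence
$\psi^2=A_s\asymp\sigma^2s\log(1+p/s^2)$, which is the first line of \eqref{eq:KG}. (For
$(p,s)=(2,1)$ the third line also applies, and both lines are of order $\sigma^2$.)

If $s\ge\sqrt p$, the right side of \eqref{eq:KG} is $\sigma^2\sqrt p+(D\wedge\tau^2)$, where $D$ denotes
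the first entry of the minimum in the relevant line. In either line $D\ge\sigma^2\sqrt p\,\log2$. Moreover,
$B\le\sigma^2\sqrt p+\tau^2\le2B$. Thus
\[
\sigma^2\sqrt p+(D\wedge\tau^2)=(\sigma^2\sqrt p+D)\wedge(\sigma^2\sqrt p+\tau^2)\asymp D\wedge B .
\]
Finally, $D\asymp A_s$. For $s\le p/2$ both are of order $\sigma^2\sqrt p$. For $p/2<s<p$ we have
$A_s\asymp\sigma^2p\log(1+\sqrt p/(p-s))\asymp D$. For $s=p$ both are infinite.
\end{proof}

\end{document}
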